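\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\fraku}{\mathfrak{u}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
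\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\fini}{\mathrm{fin}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Existence of nearly holomorphic modular forms]{On the existence of nearly holomorphic Hilbert-Siegel modular forms generating a given $(\mathfrak{g},K)$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every degree and every totally real field, we give a necessary and sufficient condition for an indecomposable $(\frakg,K)$-module to be generated by a nearly holomorphic Hilbert-Siegel modular form of integral weight.
This turns a theorem of Horinaga into an exact list.
In particular, we find all vector valued integral weights, parallel or not, in which a non-zero holomorphic form exists at some level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modular forms of small weight}
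Holomorphic Siegel modular forms of small weight often vanish at all levels.
Over $\bbQ$, the reason is local.
The vanishing theorem of Weissauer \cite{We} amounts to the unitarizability of a highest weight module, and the theta series coming from the work of Kashiwara-Vergne \cite{KaV} show that there is no other obstruction.
Over a totally real field, a weight has one component for each real place, and one has to decide which components can be combined.
We answer this question and thereby complete the classification of the $(\frakg,K)$-modules generated by nearly holomorphic forms.

\subsection{The list of $(\frakg,K)$-modules}
Let $F$ be a totally real field, $\bfa$ its set of real places and $G_n=\Res_{F/\bbQ}\Sp_{2n}$.
We write $\frakg_n$ for the complexified Lie algebra of $G_n(\bbR)$ and $K_{n,\infty}$ for the standard maximal compact subgroup.
A vector $\lambda\in\bbZ^n$ is called dominant if $\lambda_1\geq\cdots\geq\lambda_n$.
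A family $\lambda=(\lambda_v)_{v\in\bfa}$ of dominant vectors determines a parabolic Verma module $N(\lambda)$, its dual $N(\lambda)^\vee$ and its irreducible quotient $L(\lambda)=\boxtimes_vL(\lambda_v)$.
We call a $(\frakg_n,K_{n,\infty})$-module \emph{automorphic} if it is isomorphic to the module generated by a nearly holomorphic automorphic form on $G_n(\bbA_\bbQ)$.

Automorphic modules were studied by Pitale-Saha-Schmidt \cite{PSS1,PSS2} for $F=\bbQ$ and $n\leq2$, and by Horinaga \cite{Ho1} for $n=1$.
For general $n$, Horinaga \cite{Ho3} proved that an indecomposable automorphic module is irreducible, unless $F=\bbQ$ and it belongs to an explicit family of dual Verma modules.
That theorem is a necessary condition.
For $F\neq\bbQ$ its conclusion is irreducibility, and it does not tell which $L(\lambda)$ appear.
Unitarizability is not enough: for instance, $L(1,1)\boxtimes L(3,3)$ is unitarizable but is not automorphic over any real quadratic field.

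To state the exact condition, we need two notions.

\begin{dfn}\label{def}
Let $\lambda\in\bbZ^n$ be dominant.
\begin{enumerate}
\item For an integer $k\geq0$, we write $\lambda\in\Lambda_k$ if $\lambda_n\geq k$ and
\[
\#\{i\mid\lambda_i\geq k+1\}+\#\{i\mid\lambda_i\geq k+2\}\leq 2k.
\]
\item A \emph{segment} is a non-empty set of consecutive integers $[x,y]=\{x,x+1,\ldots,y\}$ whose midpoint $(x+y)/2$ is non-negative.
We say that $\lambda$ has \emph{type} $(d_1,\ldots,d_s)$ if the set
\[
X(\lambda)=\{\lambda_1-1,\lambda_2-2,\ldots,\lambda_n-n\}
\]
is a disjoint union of segments of cardinalities $d_1,\ldots,d_s$, in any order.
\end{enumerate}
\end{dfn}

A type is a partition of $n$, and a vector may have several types or none.

\begin{thm}[Theorem \ref{main}]\label{intro_main}
An indecomposable $(\frakg_n,K_{n,\infty})$-module is automorphic if and only if it is isomorphic to one of the following:
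\begin{itemize}
\item[(A)] $L(\lambda)$, where there is an integer $0\leq k\leq n$ such that $\lambda_v\in\Lambda_k$ for all $v\in\bfa$.
\item[(B)] $L(\lambda)$, where the vectors $\lambda_v$, $v\in\bfa$, have a common type.
\item[(C)] $N(\mu_1,\ldots,\mu_{n-i},k,\ldots,k)^\vee$, where $F=\bbQ$, the integer $1\leq i\leq n$ is odd, $k=n-(i+1)/2$, and $\mu_1\geq\cdots\geq\mu_{n-i}\geq k+2$ are integers.
\end{itemize}
\end{thm}

The modules (A) are realized by theta series, the modules (B) by lifts of CM Hilbert modular forms, and the modules (C) by pullbacks of Siegel Eisenstein series.
The main point is that no other irreducible module occurs.
We use the familiar principle that the $\SL_2$-part of a global Arthur parameter is the same at all places (cf.~\cite{Cl}), and we determine what this common $\SL_2$ forces on a highest weight.
The real Arthur packets containing a highest weight module were described by M{\oe}glin-Renard \cite{MR3} in the scalar, unipotent and regular cases.
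We need a statement for arbitrary weights, and we deduce it from their unipotent case by a translation argument and a determinant identity.

The proof relies on Arthur's classification \cite{Ar}.
For the results assumed in that book, see \cite{AGIKMS} and \cite{HD}.
As in \cite{Ho3}, weights are integral and the level is not fixed.

\subsection{Holomorphic forms of non-parallel weight}
In classical terms, we obtain a vanishing theorem together with its converse.

\begin{cor}[Corollary \ref{weights}]
There is a non-zero holomorphic Hilbert-Siegel modular form of weight $\lambda$ for some congruence subgroup if and only if $\lambda$ satisfies (A) or (B).
\end{cor}

For scalar weights, the answer is short.

\begin{cor}[Corollary \ref{scalar}]
A non-zero holomorphic form of degree $n$ and scalar weight $(k_v)_v\in\bbZ^{\bfa}$ exists for some congruence subgroup exactly in the following cases:
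\begin{itemize}
\item The $k_v$ are equal and non-negative.
\item $n$ is even and $k_v\in\{n/2,n/2+1\}$ for all $v$.
\item $k_v>n/2$ for all $v$.
\end{itemize}
\end{cor}

For even $n$, the existence in the last case can also be obtained from the lifting of Ikeda-Yamana \cite{IY}.
Our construction for (B) is in the same spirit; compare also the use of the multiplicity formula in \cite{At}.
For vector valued weights, the condition cannot be tested on pairs of places (Remark \ref{triple}).

\subsection*{Notation}
We follow the conventions of \cite{Ho3}.
Thus $\frakg_n=\frakk_n\oplus\frakp_{n,+}\oplus\frakp_{n,-}$, holomorphic forms are killed by $\frakp_{n,-}$, and nearly holomorphic forms are the $\frakp_{n,-}$-finite automorphic forms.
At each real place, the roots of $\frakp_{n,+}$ are the $e_i+e_j$.
The module $N(\lambda)$ is induced from the irreducible representation $\rho_\lambda$ of $\frakk_n$ with highest weight $\lambda$, extended by zero on $\frakp_{n,-}$.
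The dual $M^\vee$ is taken in the sense of the BGG category.
In particular, $N(\lambda)^\vee$ has the simple socle $L(\lambda)$, and its space of $\frakp_{n,-}$-invariants is $\rho_\lambda$.
When the degree matters we write $N_n(\lambda)$ and $L_n(\lambda)$, and we abbreviate the weight $(k,\ldots,k)$ to $k$.
The symbol $S_d$ stands for the irreducible $d$-dimensional representation of $\SL_2(\bbC)$.

\section{Theta series and Eisenstein series}

In this section, we collect what is needed from \cite{Ho2,Ho3}, and we construct the modules (A) and (C).

\subsection{Reducible modules and non-cuspidal forms}

\begin{thm}[{\cite[Theorem 6.5.1 and Lemma 3.5.1]{Ho3}}]\label{upper}
A reducible indecomposable automorphic module is one of the modules (C).
A module $N(\mu)^\vee$ in (C) has length two, and its irreducible quotient is $L(\mu_1,\ldots,\mu_{n-i},k+2,\ldots,k+2)$.
\end{thm}

We use the labelling of \cite[Theorem 6.5.1]{Ho3}.
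The weight displayed in the introduction of that paper is the highest weight of the quotient.

\begin{lem}\label{noncusp}
Suppose that $L(\lambda)$ is automorphic.
Then $L(\lambda)$ occurs in the discrete spectrum, or $\lambda$ satisfies (A).
If the last entries $\lambda_{n,v}$ are not all equal, every holomorphic form of weight $\lambda$ is cuspidal.
\end{lem}
\begin{proof}
Let $\varphi\neq0$ be an automorphic form which is a highest weight vector of weight $\lambda$.
The decomposition by cuspidal support commutes with $\frakg_n$, so we may assume that $\varphi$ has a single cuspidal support.
Suppose that $\varphi$ is not cuspidal.
We recall the description of its constant term from \cite{Ho2}; see \cite[Proposition 2.5.1 and \S6.1]{Ho3}.
The support lies on a Levi subgroup $\GL_1^i\times\Sp_{2(n-i)}$ with $1\leq i\leq n$.
The corresponding constant term belongs to the normalized induction from $\GL_i\times\Sp_{2(n-i)}$ of $\eta|\det|^s\boxtimes\pi$, with $\eta$ a unitary character, $\pi$ cuspidal and $s$ real.
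The last $i$ entries of every $\lambda_v$ are equal to
\[
k=n-(i-1)/2+s.
\]
This proves the second assertion.
If $s<0$, then $\varphi$ is square-integrable by \cite[I.4.11]{MW}.
If $s\geq0$, the sum in Definition \ref{def} (1) is at most $2(n-i)\leq2k$, so that $\lambda_v\in\Lambda_k$ for all $v$.
Since $\Lambda_k\subset\Lambda_n$ for $k\geq n$, the condition (A) holds.
\end{proof}

\subsection{Theta series}
Let $\omega_{n,k}$ be the Weil representation of the compact dual pair $\Sp_{2n}(\bbR)\times\mathrm{O}(2k)$, realized on the products of polynomials and the Gaussian on $(\bbR^{2k})^n$.
By Kashiwara-Vergne \cite{KaV},
\begin{equation}\label{KV}
\omega_{n,k}=\bigoplus_{\lambda\in\Lambda_k}L(\lambda)\boxtimes U_\lambda,
\end{equation}
where the $U_\lambda$ are distinct irreducible representations of $\mathrm{O}(2k)$.
We call $L(\lambda)$ the theta lift of $U_\lambda$.
The theta lift of the trivial character is $L_n(k)$.

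\begin{prop}\label{existA}
The modules (A) are automorphic.
\end{prop}
\begin{proof}
For $k=0$, take the constant functions.
Otherwise, let $V$ be a totally positive definite quadratic space of dimension $2k$ over $F$.
By \eqref{KV}, some Schwartz function $\phi_\infty\neq0$ on $(V\otimes_\bbQ\bbR)^n$ generates $L(\lambda)$.
Choose $x_0\in V^n$ with $\phi_\infty(x_0)\neq0$ and a lattice $A\subset V^n$.
For an integer $b>0$, let $\phi_b$ be the characteristic function of the closure of $x_0+bA$ in $V(\bbA_{F,\fini})^n$.
The value at the identity of the theta series of $\phi_\infty\otimes\phi_b$ is $\sum_{x\in x_0+bA}\phi_\infty(x)$, which tends to $\phi_\infty(x_0)$ as $b\to\infty$.
For large $b$, this theta series is non-zero and hence generates $L(\lambda)$.
\end{proof}

\subsection{Pullbacks of Siegel Eisenstein series}
Here $F=\bbQ$.
We start from Shimura's nearly holomorphic Eisenstein series \cite[\S17]{Sh}.
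The following lemma is implicit in \cite[Proposition 6.3.2]{Ho3}.

\begin{lem}\label{Siegel}
For $k\geq0$ and $m=2k+1$, the module $N_m(k)^\vee$ is automorphic.
\end{lem}
\begin{proof}
For $k=0$, it is generated by the Eisenstein series of weight two \cite{PSS1}.
Let $k\geq1$ and let $V$ be a positive definite quadratic space of dimension $2k=m-1$.
Consider the Siegel Eisenstein series $E(s,\cdot)$ on $G_m(\bbA_\bbQ)$ attached to the character $\chi_V|\det|^s$.
By the first term identity of Kudla-Rallis \cite{KR}, they have at most a simple pole at $s=1$, and the theta integrals of $V$ are among their residues.
Take a non-zero holomorphic theta integral $\theta$ of weight $k$.
Let $f^{l}_s$ be the archimedean standard section of scalar weight $l\equiv k$ mod $2$.
It spans its $K_{m,\infty}$-type, so there is a standard section $h$ at the finite places with
\[
\Res_{s=1}E(s,f^k\otimes h)=\theta.
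\]
The vector $f_1^{k+2}$ is killed by $\frakp_{m,-}$.
Hence $\varphi=E(1,f^{k+2}\otimes h)$ is defined and nearly holomorphic by \cite[Proposition 4.4.1]{Ho3}.
Let $\Delta\in\Sym^m(\frakp_{m,-})$ be the determinant.
The section $f_s^{k+2}$ corresponds to the function $\det(\mathrm{Im}\,z)^{(s-1)/2}$, and Cayley's identity gives
\[
\Delta f_s^{k+2}=c\,(s-1)(s-2)\cdots(s-m)f_s^k,\qquad c\neq0.
\]
Thus $\Delta\varphi$ is a non-zero multiple of $\theta$.

Decompose the module generated by $\varphi$ into indecomposable summands, and choose one in which $\Delta\varphi$ has a non-zero component.
This summand is automorphic and has a highest weight vector of weight $k$, so it is $L_m(k)$ or $N_m(k)^\vee$ by Theorem \ref{upper}.
It also contains the $K_{m,\infty}$-type $\det^{k+2}$ of $\varphi$.
This type occurs once in $N_m(k)$ and belongs to the factor $L_m(k+2)$.
Therefore the summand is $N_m(k)^\vee$.
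\end{proof}

We now restrict to a subgroup, in the manner of Burger-Sarnak \cite{BS}.
The branching law used here goes back to Jakobsen-Vergne \cite{JV}.

\begin{prop}\label{existC}
The modules (C) are automorphic.
\end{prop}
\begin{proof}
Let $N_n(\mu)^\vee$ be as in (C).
Put $n'=n-i$ and $m=n+n'=2k+1$.
By Lemma \ref{Siegel}, we may assume $n'>0$.
We have
\[
\frakp_{m,+}=\frakp_{n,+}\oplus\frakp_{n',+}\oplus(\bbC^n\otimes\bbC^{n'}).
\]
Filter $N_m(k)$ by the degree in the last summand.
By Cauchy's formula, the associated graded $(\frakg_n\oplus\frakg_{n'})$-module is the sum of the $N_n(k+\nu)\boxtimes N_{n'}(k+\nu)$, where $\nu$ runs over the partitions with at most $n'$ parts.
Since $k\geq n'$, the numbers $k+\nu_j-j$ for $1\leq j\leq n'$ are non-negative.
Hence the infinitesimal character of the second factor determines $\nu$, and the filtration splits.
Taking duals, we get
\[
N_m(k)^\vee\cong\bigoplus_\nu N_n(k+\nu)^\vee\boxtimes N_{n'}(k+\nu)^\vee.
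\]
In particular, $N_m(k)^\vee$ has a $\frakg_n$-submodule $M\cong N_n(\mu)^\vee$.

Realize $N_m(k)^\vee$ in the automorphic forms and take $\varphi_0\neq0$ in the socle of $M$.
As $G_m(\bbQ)$ is dense in $G_m(\bbR)$, there is $h\in G_m(\bbA_{\bbQ,\fini})$ with $\varphi_0(h)\neq0$.
For $\varphi\in M$, the function $g\mapsto\varphi(gh)$ on the subgroup $G_n(\bbA_\bbQ)$ is a nearly holomorphic automorphic form.
This defines a homomorphism on $M$ which is non-zero on the simple socle, hence injective.
Finally, $M$ has length two, so any vector outside its socle generates it.
\end{proof}

\section{Computations of characters of highest weight modules}

In this section and the next, we work with the single group $\Sp_{2n}(\bbR)$.
We express theta lifts and cohomologically induced modules as exterior products, so that they can be compared.

\subsection{Verma modules}
For a finite set $Y=\{y_1>\cdots>y_k\}$ of integers and for $e\geq0$, define elements of the exterior algebra of the $\bbZ$-module $\bbZ[x,x^{-1}]$ by
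\[
x^Y=x^{y_1}\wedge\cdots\wedge x^{y_k},\qquad \Omega_e=(x^{-1}-x)\wedge\cdots\wedge(x^{-e}-x^e).
\]
Empty products are $1$.
The modules $N(\lambda)$ form a basis of the Grothendieck group of locally $\frakp_{n,-}$-finite $(\frakg_n,K_{n,\infty})$-modules of finite length.
Hence there is a unique additive invariant $[M]$ of such modules with
\[
[N(\lambda)]=x^{X(\lambda)}.
\]
If $[M]=\pm[M']$, then $M$ and $M'$ have the same composition factors.
Identify $f_1\wedge\cdots\wedge f_n$ with the Laurent polynomial $\det(f_j(x_i))$.
Weyl's character and denominator formulas then give
\begin{equation}\label{numerator}
[M]=\det(x_i^{-j}-x_i^j)_{i,j}\cdot\ch M,
\end{equation}
where $\ch M$ is the formal character of $M$.

\begin{lem}\label{irred}
If $\lambda$ has a type, then $N(\lambda)$ is irreducible.
\end{lem}
\begin{proof}
Put $r=n-\lambda_n$, and let $p$ and $q$ be the numbers of entries of $\lambda$ equal to $\lambda_n$ and to $\lambda_n+1$.
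By \cite[Theorem 2.10]{EHW}, the module $N(\lambda)$ is irreducible if $r<(p+q+1)/2$.
So we may assume $r>0$.
The least element of $X(\lambda)$ is $-r$, and a segment containing $-r$ contains $[-r,r]$.
Therefore $p\geq2r+1$, which suffices.
\end{proof}

\subsection{Theta lifts}
Let $Y$ be a set of $k\leq n$ non-negative integers.
Let $U(Y)$ be the irreducible representation of $\SO(2k)$ with infinitesimal character $(y_1,\ldots,y_k)$, and put
\[
\Theta_n(Y)=\Hom_{\SO(2k)}(U(Y),\omega_{n,k}).
\]
By \eqref{KV}, this is a sum of at most two modules $L(\lambda)$ with $\lambda\in\Lambda_k$.
The module $\Theta_n(\emptyset)$ is trivial.
For $k\geq1$, the module $\Theta_n([0,k-1])$ is the sum of the theta lifts of the characters $1$ and $\det$ of $\mathrm{O}(2k)$, the second of which may be zero.
The next formula reflects Adams' realization \cite{Ad} of theta lifts as derived functor modules.
We give a direct proof.

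\begin{lem}\label{theta_char}
We have $[\Theta_n(Y)]=\pm\,x^Y\wedge\Omega_{n-k}$.
\end{lem}
\begin{proof}
Let $z_1,\ldots,z_k$ be the coordinates on a maximal torus of $\SO(2k)$.
Put $t_i=x_i+x_i^{-1}$ and $w_j=z_j+z_j^{-1}$.
As a power series in the $x_i$,
\[
\ch\omega_{n,k}=\prod_{i,j}\frac{x_i}{(1-x_iz_j)(1-x_iz_j^{-1})}=\prod_{i,j}\frac{1}{t_i-w_j}.
\]
The Weyl denominator of $\SO(2k)$ is $\prod_{j<j'}(w_j-w_{j'})$, and the determinant in \eqref{numerator} is $\pm\prod_i(x_i^{-1}-x_i)\prod_{i<i'}(t_i-t_{i'})$.
Hence $\pm[\Theta_n(Y)]$ is the coefficient of $z_1^{y_1}\cdots z_k^{y_k}$ in
\[
\prod_i(x_i^{-1}-x_i)\cdot\frac{\prod_{i<i'}(t_i-t_{i'})\prod_{j<j'}(w_j-w_{j'})}{\prod_{i,j}(t_i-w_j)}.
\]
Up to sign, the fraction is the Cauchy-Vandermonde determinant whose $i$-th row is
\[
\bigl((t_i-w_1)^{-1},\ldots,(t_i-w_k)^{-1},1,t_i,\ldots,t_i^{n-k-1}\bigr).
\]
Multiply this row by $x_i^{-1}-x_i$.
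The first $k$ entries become
\[
\frac{x_i^{-1}-x_i}{t_i-w_j}=\sum_{y\in\bbZ}x_i^{|y|}z_j^y.
\]
After unitriangular column operations, the others become $x_i^{-l}-x_i^l$ for $1\leq l\leq n-k$.
Extracting the coefficient gives the lemma.
\end{proof}

\subsection{Cohomological induction}\label{coh}
Let $I_1,\ldots,I_s$ be segments, not necessarily disjoint, with midpoints $c_1\geq\cdots\geq c_s>0$.
Suppose that $n_0=n-\sum_j\#I_j$ is non-negative.
Given decompositions $\#I_j=p_j+q_j$, consider the weight
\[
\zeta=(\underbrace{s,\ldots,s}_{p_1},\ldots,\underbrace{1,\ldots,1}_{p_s},\underbrace{0,\ldots,0}_{n_0},\underbrace{-1,\ldots,-1}_{q_s},\ldots,\underbrace{-s,\ldots,-s}_{q_1}).
\]
The roots which pair non-negatively with $\zeta$ define a parabolic subalgebra $\frakq=\frakl\oplus\fraku$, with Levi subgroup $\prod_j\mathrm{U}(p_j,q_j)\times\Sp_{2n_0}(\bbR)$.
We write $\frakq_+$ for the subalgebra with all $q_j=0$.
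Let $\xi$ be the character of $\prod_j\mathrm{U}(p_j,q_j)$ such that its differential plus half the sum of the roots of $\fraku$ is $c_j$ times the trace on the $j$-th factor.
For a Harish-Chandra module $\sigma$ of $\Sp_{2n_0}(\bbR)$, let
\[
R_\frakq(\sigma)=\calR_\frakq^S(\xi\boxtimes\sigma),\qquad S=\dim(\fraku\cap\frakk_n),
\]
be the cohomologically induced module.
By the ordering of the $c_j$, the induction is in the weakly fair range.

Let $\sigma$ be irreducible, unitary and weakly unipotent.
The last condition means that $\sigma$ has a real infinitesimal character, and that tensoring $\sigma$ with a finite-dimensional module never produces an infinitesimal character of smaller norm.
We use the following results of Vogan; see \cite[\S8]{Vo} and \cite[Chapters V, VIII and XII]{KnV}.
\begin{itemize}
\item[(V1)] The module $R_\frakq(\sigma)$ is unitary or zero, and $\calR_\frakq^j(\xi\boxtimes\sigma)=0$ for $j\neq S$.
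\item[(V2)] For all large integers $T$, the module $M_T=\calR^S_\frakq((\xi\boxtimes\sigma)\otimes\bbC_{T\zeta})$ is irreducible and unitary.
Moreover, $R_\frakq(\sigma)$ is a direct summand of $M_T\otimes U_T$, where $U_T$ is the irreducible finite-dimensional module with extremal weight $-T\zeta$.
\item[(V3)] Let $\beta$ be the sum of the non-compact roots of $\fraku$, and $\kappa$ the highest weight of an $(\frakl\cap\frakk_n)$-type of $\xi\boxtimes\sigma$.
If $\kappa+T\zeta+\beta$ is dominant, it is the highest weight of a $K_{n,\infty}$-type of $M_T$.
\end{itemize}
The summand in (V2) is the one cut out by the infinitesimal character.
Indeed, an $\frakl$-constituent of $U_T$ other than $\bbC_{-T\zeta}$ leads to infinitesimal characters whose norm is strictly larger on the center of $\frakl$, by weak fairness, and is not smaller on the derived algebra, by weak unipotence.

\begin{lem}\label{hol_ind}
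Let $\sigma$ be irreducible, unitary and weakly unipotent.
\begin{enumerate}
\item If $R_\frakq(\sigma)$ contains a module $L(\lambda)$, then $\frakq=\frakq_+$ and $\sigma$ is a highest weight module.
\item If $\sigma$ is a highest weight module, then $R_{\frakq_+}(\sigma)$ is locally $\frakp_{n,-}$-finite and
\[
[R_{\frakq_+}(\sigma)]=x^{I_1}\wedge\cdots\wedge x^{I_s}\wedge[\sigma].
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (V2), there is a non-zero map $L(\lambda)\otimes U_T^*\to M_T$ for every large $T$.
So $M_T$ is a unitary highest weight module.
All weights of such a module have non-negative entries.
For a fixed $\kappa$ as in (V3), the weight $\kappa+T\zeta+\beta$ is dominant when $T$ is large, and its entries are therefore non-negative.
Letting $T\to\infty$, we see that $\zeta$ has no negative entry, that is, $\frakq=\frakq_+$.
Then
\[
\beta=(\underbrace{n+1,\ldots,n+1}_{n-n_0},\underbrace{n-n_0,\ldots,n-n_0}_{n_0}).
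\]
Since $\kappa$ was arbitrary, all weights of $\sigma$ have entries at least $n_0-n$.
The action of $\frakp_{n_0,-}$ lowers the sum of the entries by two, so it is locally nilpotent on $\sigma$.

(2) By (V1), the $K_{n,\infty}$-character of $R_{\frakq_+}(\sigma)$ is given by the generalized Blattner formula \cite[Chapter V]{KnV}.
Namely, one decomposes
\[
(\xi\boxtimes\sigma)\otimes\bbC_\beta\otimes\Sym(\fraku\cap\frakp_{n,+})
\]
under $\frakl\cap\frakk_n$, and replaces a constituent of highest weight $\kappa$ by the virtual character $\det(x_i^{\kappa_j-j})/\det(x_i^{-j})$.
This rule is additive in $\sigma$, so it suffices to evaluate it on $N_{n_0}(\mu)$.
We have $\frakp_{n,+}=(\fraku\cap\frakp_{n,+})\oplus\frakp_{n_0,+}$, and $\Sym(\frakp_{n,+})$ is a $K_{n,\infty}$-module.
The result is thus
\[
\ch\Sym(\frakp_{n,+})\cdot\det(x_i^{\kappa_j-j})/\det(x_i^{-j}),\qquad\kappa=(d\xi,\mu)+\beta.
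\]
By the definition of $\xi$, the sequence $(\kappa_j-j)_j$ lists $I_1,\ldots,I_s,X(\mu)$, each in decreasing order.
The formula follows from \eqref{numerator}.
It also shows that the entries of the weights are bounded below, which gives the local finiteness.
\end{proof}

\section{Arthur packets at a real place}

In this section, we read off a condition on $\lambda$ from the restriction to $\SL_2(\bbC)$ of a parameter whose packet contains $L(\lambda)$.

\subsection{Results of M{\oe}glin-Renard}
A parameter for $\Sp_{2n}(\bbR)$ is viewed as a $(2n+1)$-dimensional orthogonal representation $\psi$ of $W_\bbR\times\SL_2(\bbC)$ with trivial determinant.
Its packet is denoted by $\Pi(\psi)$.
For an integer $t\geq0$, let $\delta_t$ be the representation of $W_\bbR$ induced from the character $(z/|z|)^t$ of $\bbC^\times$; thus $\delta_0=1\oplus\sgn$.
For a segment $I$ with midpoint $c$, put
\[
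\psi_I=\delta_{2c}\boxtimes S_{\#I}.
\]
Its determinant is $\sgn^{\#I}$.
We call a representation unipotent if it is a sum of blocks $\eta\boxtimes S_b$ with $\eta\in\{1,\sgn\}$ and $b$ odd.
We consider parameters
\begin{equation}\label{shape}
\psi=\psi_{I_1}\oplus\cdots\oplus\psi_{I_s}\oplus\psi_0,
\end{equation}
where $I_1,\ldots,I_s$ are as in \S\ref{coh} and $\psi_0$ is unipotent of dimension $2n_0+1$.

\begin{thm}[{\cite{MR1,MR2} and \cite[\S\S4, 5, 7 and 8]{MR3}}]\label{MR}
The following hold.
\begin{enumerate}
\item For $\psi$ as in \eqref{shape}, the members of $\Pi(\psi)$ are the irreducible summands of the modules $R_\frakq(\sigma)$, where $\frakq$ is as in \S\ref{coh} and $\sigma\in\Pi(\psi_0\otimes\det\psi_0)$.
\item The members of the packet of a unipotent parameter are unitary and weakly unipotent.
If the parameter has one block, the packet consists of the trivial representation.
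\item Suppose that a unipotent parameter has three blocks, of dimensions $2e+1$, $2f+1$ and $1$ with $e\geq f\geq0$.
Every highest weight module in its packet is the theta lift of the character $1$ or $\det$ of $\mathrm{O}(2f+2)$.
Conversely, if the parameter contains $\sgn^{f+1}\boxtimes S_{2e+1}$, then its packet contains those of the two lifts which are non-zero.
\end{enumerate}
\end{thm}

\subsection{Highest weights and the Arthur $\SL_2$}

\begin{prop}\label{local_nec}
Let $\psi$ be as in \eqref{shape} and suppose that $L(\lambda)\in\Pi(\psi)$.
Let $a_d$ be the multiplicity of $S_d$ in $\psi|_{\SL_2(\bbC)}$, and let $b$ be the largest $d$ for which $a_d$ is odd.
Then $b$ is odd, and the following hold.
\begin{enumerate}
\item If $b>1$, then $\lambda\in\Lambda_{n-(b-1)/2}$.
\item If $b=1$, then $\lambda$ has the type in which each $d$ occurs $\lfloor a_d/2\rfloor$ times.
\end{enumerate}
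\end{prop}
\begin{proof}
Let $2e_1+1,2e_2+1,\ldots$ be the dimensions of the blocks of $\psi_0$.
Comparing infinitesimal characters, we have an equality of multisets
\begin{equation}\label{infchar}
X(\lambda)\sqcup-X(\lambda)\sqcup\{0\}=\bigsqcup_j(I_j\sqcup-I_j)\sqcup\bigsqcup_l[-e_l,e_l].
\end{equation}
On the left, $0$ occurs at most three times and $1$ at most twice.
Hence $\psi_0$ has either one block, of dimension $2e+1$, or three blocks, of dimensions $2e+1$, $2f+1$ and $1$ with $e\geq f\geq0$.
Put $Y_0=\emptyset$ in the first case and $Y_0=[0,f]$ in the second.
In both cases $n_0=e+\#Y_0$.
Each $\psi_{I_j}$ contributes $2$ to $a_{\#I_j}$.
Therefore $b=2e+1$, except that $b=1$ if there are three blocks and $e=f$.

By Theorem \ref{MR} and Lemma \ref{hol_ind} (1), the module $L(\lambda)$ is contained in $R_{\frakq_+}(\sigma)$ for a summand $\sigma$ of $\Theta_{n_0}(Y_0)$.
Every irreducible summand of $\Theta_{n_0}(Y_0)$ lies in the packet of some unipotent parameter, by Theorem \ref{MR} (2) and (3), so Lemma \ref{hol_ind} (2) applies to all of them.
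Thus $M=R_{\frakq_+}(\Theta_{n_0}(Y_0))$ contains $L(\lambda)$, and Lemma \ref{theta_char} gives
\begin{equation}\label{key}
[M]=\pm\,x^{I_1}\wedge\cdots\wedge x^{I_s}\wedge x^{Y_0}\wedge\Omega_e.
\end{equation}
Since $M\neq0$, the right hand side is non-zero.

Suppose $b>1$, so that $b=2e+1$ and $e\geq1$.
If some $I_j$ contained a negative integer, it would contain both $-1$ and $1$, and $1$ would occur three times in \eqref{infchar}.
So the $I_j$ consist of non-negative integers.
By \eqref{key}, the sets $I_1,\ldots,I_s,Y_0$ are disjoint.
Their union $Y$ has $n-e$ elements, and
\[
[M]=\pm\,x^Y\wedge\Omega_e=\pm[\Theta_n(Y)].
\]
Hence $L(\lambda)$ is a summand of $\Theta_n(Y)$, and $\lambda\in\Lambda_{n-e}$.

Suppose $b=1$.
Then either $n_0=0$, or there are three blocks and $e=f$.
Put $I_0=\emptyset$ or $I_0=[-f,f]$ accordingly.
In both cases $x^{Y_0}\wedge\Omega_e=\pm x^{I_0}$.
By \eqref{key}, the sets $I_0,I_1,\ldots,I_s$ are disjoint, and $[M]=\pm[N(\mu)]$ for the dominant vector $\mu$ such that $X(\mu)$ is their union.
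Exactly $\lfloor a_d/2\rfloor$ of these sets have cardinality $d\geq1$, so $\mu$ has the type stated in (2).
By Lemma \ref{irred}, $N(\mu)$ is irreducible, and we conclude that $\lambda=\mu$.
\end{proof}

In the other direction, the following case is enough for us.

\begin{prop}\label{local_suf}
Suppose that $X(\lambda)$ is the disjoint union of segments $J_1,\ldots,J_t$.
Then $L(\lambda)$ belongs to the packet of $\psi=\psi_{J_1}\oplus\cdots\oplus\psi_{J_t}\oplus\sgn^n$.
\end{prop}
\begin{proof}
Write $\psi$ in the form \eqref{shape}; the $I_j$ are the given segments with positive midpoint.
At most one of the given segments has midpoint zero.
If there is none, then $n_0=0$ and we let $\sigma$ be trivial.
If $[-f,f]$ is such a segment, then $n_0=2f+1$ and
\[
\psi_0=(1\boxtimes S_{2f+1})\oplus(\sgn\boxtimes S_{2f+1})\oplus\sgn^n.
\]
By Theorem \ref{MR} (3), the packet of $\psi_0\otimes\det\psi_0$ contains $\sigma=L_{2f+1}(f+1)$, and $[\sigma]=x^{[-f,f]}$ by Lemma \ref{irred}.
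In either case, Lemma \ref{hol_ind} (2) gives $[R_{\frakq_+}(\sigma)]=\pm[N(\lambda)]$.
Hence $R_{\frakq_+}(\sigma)\cong L(\lambda)$ by Lemma \ref{irred}, and Theorem \ref{MR} (1) applies.
\end{proof}

\section{Classification theorem}

In this section, $F$ is again an arbitrary totally real field.
We construct the modules (B), prove the main theorem and apply it to holomorphic modular forms.

\subsection{The discrete spectrum}
A discrete parameter is a formal sum $\psi=\boxplus_j\tau_j[d_j]$ of distinct pairs with the following properties.
Each $\tau_j$ is a self-dual unitary cuspidal representation of $\GL_{n_j}(\bbA_F)$, orthogonal if $d_j$ is odd and symplectic if $d_j$ is even.
We have $\sum_jn_jd_j=2n+1$, and the central characters satisfy $\prod_j\omega_{\tau_j}^{d_j}=1$.
The localization of $\psi$ at a place $v$ is $\psi_v=\bigoplus_j\tau_{j,v}\boxtimes S_{d_j}$, where $\tau_{j,v}$ is identified with its Langlands parameter.
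Arthur attaches to $\psi$ a finite group $\calS_\psi$ with a character $\varepsilon_\psi$, homomorphisms $\calS_\psi\to\calS_{\psi_v}$ to the local component groups, and non-empty packets $\Pi(\psi_v)$.
Each member $\pi_v$ comes with a character $\langle\cdot,\pi_v\rangle$ of $\calS_{\psi_v}$.
For almost all $v$, there is an unramified member, and its character is trivial.

\begin{thm}[{\cite[Theorems 1.5.1, 1.5.2 and Proposition 7.4.1]{Ar}}]\label{Arthur}
The following hold.
\begin{enumerate}
\item The discrete spectrum of $\Sp_{2n}(\bbA_F)$ is the sum, over the discrete parameters $\psi$, of the restricted tensor products $\bigotimes_v\pi_v$ with $\pi_v\in\Pi(\psi_v)$ and $\prod_v\langle\cdot,\pi_v\rangle=\varepsilon_\psi$ on $\calS_\psi$.
\item Let $u$ be a finite place at which the $\tau_{j,u}$ are tempered, and let $\phi_u$ be the Langlands parameter associated to $\psi_u$.
Every character of $\calS_{\psi_u}$ which factors through $\calS_{\phi_u}$ is attached to a member of $\Pi(\psi_u)$.
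\end{enumerate}
\end{thm}

If some $\tau_{j,v}$ is not tempered, the packet $\Pi(\psi_v)$ is defined by parabolic induction.
At a real place, its members have the infinitesimal character of $\psi_v$ in all cases.

\subsection{Lifts of CM forms}

\begin{prop}\label{existB}
The modules (B) occur in the discrete spectrum.
\end{prop}
\begin{proof}
Let $(d_1,\ldots,d_t)$ be a common type of the $\lambda_v$.
A segment $[x,y]$ of even cardinality has $x+y\geq1$, so it is the union of the segments $[x,y-1]$ and $\{y\}$.
We may therefore assume that all $d_j$ are odd.
Write
\[
X(\lambda_v)=J_{1,v}\sqcup\cdots\sqcup J_{t,v},\qquad\#J_{j,v}=d_j,
\]
and let $c_{j,v}\in\bbZ_{\geq0}$ be the midpoint of $J_{j,v}$.

Choose a totally imaginary quadratic extension $E/F$ and a finite place $u$ of $F$ which is inert in $E$.
Let $\omega$ be the quadratic character of $E/F$ and $H$ the torus of elements of norm one.
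The compact group $H(F_u)\times\prod_{v\in\bfa}H(F_v)$ embeds in the compact abelian group $H(F)\backslash H(\bbA_F)$, so all its characters extend.
Since $H(F_u)$ has infinitely many characters of order greater than two, we can find automorphic characters $\chi_1,\ldots,\chi_t$ of $H(\bbA_F)$ such that
\begin{itemize}
\item $\chi_{j,v}(z)=z^{c_{j,v}}$ for all $v\in\bfa$;
\item the $2t$ characters $\chi_{j,u}^{\pm1}$ are distinct.
\end{itemize}
Let $\tau_j$ be the automorphic induction to $\GL_2(\bbA_F)$ of the Hecke character $z\mapsto\chi_j(z/\bar z)$ of $E$.
The $\tau_{j,u}$ are distinct and supercuspidal.
Hence the $\tau_j$ are distinct and cuspidal.
They are orthogonal with central character $\omega$, and $\tau_{j,v}=\delta_{2c_{j,v}}$ for $v\in\bfa$.
Thus
\[
\psi=\tau_1[d_1]\boxplus\cdots\boxplus\tau_t[d_t]\boxplus\omega^n[1]
\]
is a discrete parameter.
By Proposition \ref{local_suf}, we have $L(\lambda_v)\in\Pi(\psi_v)$ for all $v\in\bfa$.

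The $t+1$ summands of $\psi$ remain irreducible and distinct at $u$, so that $\calS_\psi\cong\calS_{\psi_u}$.
As the $d_j$ are odd, the irreducible self-dual summands of $\phi_u$ are $\tau_{1,u},\ldots,\tau_{t,u}$ and $\omega_u^n$, each with multiplicity one.
So $\calS_{\psi_u}\cong\calS_{\phi_u}$ as well.
Put $\pi_v=L(\lambda_v)$ for $v\in\bfa$, and choose any $\pi_v\in\Pi(\psi_v)$ at the finite places $v\neq u$, almost all unramified.
By Theorem \ref{Arthur} (2), we can choose $\pi_u$ so that $\prod_v\langle\cdot,\pi_v\rangle=\varepsilon_\psi$.
Then $\bigotimes_v\pi_v$ occurs in the discrete spectrum.
\end{proof}

\subsection{The exact list}

\begin{thm}\label{main}
Up to isomorphism, the indecomposable automorphic $(\frakg_n,K_{n,\infty})$-modules are exactly the modules (A), (B) and (C) of Theorem \ref{intro_main}.
\end{thm}
\begin{proof}
These modules are indecomposable, and they are automorphic by Propositions \ref{existA}, \ref{existB} and \ref{existC}.
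For the converse, Theorem \ref{upper} and Lemma \ref{noncusp} reduce us to a module $L(\lambda)$ in the discrete spectrum.
By Theorem \ref{Arthur} (1), there is a discrete parameter $\psi=\boxplus_j\tau_j[d_j]$ such that $L(\lambda_v)$ is a constituent of a member of $\Pi(\psi_v)$ for every $v\in\bfa$.

We check that $\psi_v$ has the form \eqref{shape}.
Its irreducible summands are of the form $\eta|\cdot|^z\boxtimes S_d$ with $\eta\in\{1,\sgn\}$, or $\delta_t|\cdot|^z\boxtimes S_d$ with $t>0$.
Since the $\tau_{j,v}$ are unitary and generic, $|\mathrm{Re}(z)|<1/2$.
The infinitesimal character of $\psi_v$ is that of $L(\lambda_v)$, whose entries are integers.
This forces $2z\in\bbZ$, hence $z=0$.
It then forces $d$ to be odd in the first case, and $t+d$ to be odd in the second.
So $\psi_v$ is as in \eqref{shape} and $L(\lambda_v)\in\Pi(\psi_v)$.

The multiplicity of $S_d$ in $\psi_v|_{\SL_2(\bbC)}$ is
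\[
a_d=\sum_{j:\,d_j=d}n_j,
\]
which does not depend on $v$.
We apply Proposition \ref{local_nec} at every real place.
If $b>1$, then (A) holds with $k=n-(b-1)/2$.
If $b=1$, then (B) holds.
\end{proof}

\subsection{Weights of holomorphic modular forms}

\begin{cor}\label{weights}
A non-zero holomorphic modular form of weight $\rho_\lambda$ exists for some congruence subgroup of $\Sp_{2n}(F)$ if and only if $\lambda$ satisfies (A) or (B).
If the $\lambda_{n,v}$ are not all equal, the same condition characterizes the existence of a non-zero cusp form.
\end{cor}
\begin{proof}
Such a form generates a non-zero quotient of $N(\lambda)$, which is indecomposable.
A module (C) is not generated by its $\frakp_{n,-}$-invariants, so the quotient is $L(\lambda)$.
Conversely, the $\frakp_{n,-}$-invariants of an automorphic copy of $L(\lambda)$ give a holomorphic form of weight $\rho_\lambda$.
Now use Theorem \ref{main} and Lemma \ref{noncusp}.
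\end{proof}

For example, let $n=2$.
A segment with at most two elements has no negative element, so (B) adds nothing to (A).
The weights which occur are those with $\lambda_v=(0,0)$ for all $v$, those with $\lambda_v\in\{(j,1)\mid j\geq1\}\cup\{(2,2)\}$ for all $v$, and those with $\lambda_{2,v}\geq2$ for all $v$.

\begin{cor}\label{scalar}
A non-zero holomorphic modular form of scalar weight $(k_v)_v\in\bbZ^\bfa$ exists for some congruence subgroup if and only if the $k_v$ are equal and non-negative, or $n$ is even and all $k_v$ lie in $\{n/2,n/2+1\}$, or all $k_v$ are greater than $n/2$.
\end{cor}
\begin{proof}
For $0\leq k<n$, the scalar weight $k_v$ lies in $\Lambda_k$ exactly when $k_v=k$, or $k_v=k+1$ and $n\leq2k$.
It lies in $\Lambda_n$ exactly when $k_v\geq n$.
The set $X(k_v)=[k_v-n,k_v-1]$ is a union of segments exactly when $2k_v\geq n+1$, and then it is itself a segment.
So (B) says that all $k_v$ are greater than $n/2$, and (A) contributes the other two cases.
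\end{proof}

In general, a small weight at one place constrains all the others.

\begin{cor}
Suppose that a non-zero holomorphic modular form of weight $\rho_\lambda$ exists, and that $\min_v\lambda_{n,v}=n-r$ with $r>0$.
Then every $\lambda_w$ with $\lambda_{n,w}>n-r$ has at least $2r$ equal entries.
\end{cor}
\begin{proof}
In case (A), we have $k\leq n-r<\lambda_{n,w}$.
So at most $2k-n$ entries of $\lambda_w$ exceed $k+1$, and at least $2(n-k)\geq2r$ entries are equal to $k+1$.
In case (B), some $X(\lambda_v)$ contains $-r$, so the common type has a part $d\geq2r+1$.
A segment of cardinality $d$ in $X(\lambda_w)$ corresponds to $d$ equal entries of $\lambda_w$.
\end{proof}

\begin{rem}\label{triple}
Let $n=8$ and consider the three vectors
\[
(8,8,8,8,8,7,7,7),\qquad(7,7,7,6,6,6,6,6),\qquad(10,9,9,9,9,9,9,9).
\]
The corresponding sets $X$ are $[-1,1]\cup[3,7]$, $[-2,2]\cup[4,6]$ and $[1,7]\cup\{9\}$.
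The first two have type $(5,3)$, the first and the third have type $(3,1,1,1,1,1)$, and the last two have type $(5,1,1,1)$.
Hence any two of the vectors form the weight of a non-zero cusp form over every real quadratic field.
However, $(5,3)$ is the only common type of the first two, and it is not a type of the third.
The condition (A) also fails for the triple, because it requires $k\leq6$ for the second vector and $k\geq8$ for the third.
So over a totally real cubic field, every holomorphic modular form with these three components as its weight is zero.
\end{rem}

\end{document}
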